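\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\begin{center}
{\Large\sc Ground states of a periodic Schr\"odinger equation at the edge of a spectral gap without power bounds near zero}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider decaying solutions of $-\Delta u+V(x)u=g(x,u)$ in $\R^N$, where $V$ and $g$ are periodic in $x$ and $0$ is the left endpoint of a spectral gap of $-\Delta+V$. The nonlinearity is subcritical, satisfies a weak Nehari monotonicity condition and does not vanish near $u=0$. In place of the usual two-sided power estimate at the origin we assume only $g(x,u)=o(u)$. We show that a ground state exists if and only if the Nehari--Pankov set is nonempty, and we express this condition through the slopes of $g$ at infinity. It holds whenever $g$ is superlinear on a set of positive measure. It also yields infinitely many geometrically distinct solutions, even if $g$ is not odd.
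\end{abstract}

\section*{Introduction}
\setcounter{section}{1}

This paper deals with the problem
\begin{equation}\label{NSE}
\left\{\begin{array}{ll}
-\Delta u+V(x)u=g(x,u)&\hbox{in }\R^N,\\
u(x)\to0&\hbox{as }|x|\to\infty,
\end{array}\right.
\end{equation}
with $N\ge1$ and with $V$ and $g$ periodic in $x$. Its solutions are profiles of localized standing waves in periodic media such as photonic crystals \cite{Pankov}. Put $S:=-\Delta+V$ and $G(x,u):=\int_0^ug(x,s)\,ds$.

If $0\notin\sigma(S)$, the rate at which $g(x,u)/u$ tends to zero as $u\to0$ plays no role. Kryszewski and Szulkin \cite{KS} solved \eqref{NSE} under the Ambrosetti--Rabinowitz condition
\begin{equation}\label{AR}
g(x,u)u\ge\gamma G(x,u)>0\quad\hbox{for }u\neq0,\hbox{ with }\gamma>2.
\end{equation}
Szulkin and Weth \cite{SW} found ground states when $g(x,u)/|u|$ is strictly increasing. Weak monotonicity is treated in \cite{Liu,PKS}, and terms which are superlinear only locally in $x$ in \cite{TCLY}. Multibump constructions, which need no oddness, can be found in \cite{CZR,Ackermann}.

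If $0\in\sigma(S)$ is the left endpoint of a gap, the quadratic form of $S$ does not control the $L^2$-norm. Bartsch and Ding \cite{BD} took the missing control from the nonlinearity. Their assumptions, and those of \cite{WZ,YCD}, imply
\begin{equation}\label{power}
G(x,u)\ge b_0|u|^\mu\quad\hbox{and}\quad|g(x,u)|\le a_0|u|^{\mu-1}\qquad\hbox{for }|u|\le1,\ x\in\R^N,
\end{equation}
with $a_0,b_0>0$ and one exponent $\mu\in(2,2^*)$. Here $2^*=2N/(N-2)$ for $N\ge3$, and $2^*=\infty$ otherwise. Mederski \cite{Med} obtained a ground state, and infinitely many solutions for odd $g$, under \eqref{power}, strict monotonicity and superlinear subcritical growth. Qin and Tang relaxed the monotonicity \cite{QT1} and treated asymptotically linear terms \cite{QT2}; see also \cite{Tang,Schechter}. To our knowledge, the existing results at the edge all rely on estimates like \eqref{power}, which determine the function space. For zero mass problems, powers have been replaced in \cite{MSS} by an $N$-function which is independent of $x$ and satisfies the $\Delta_2$ and $\nabla_2$ conditions.

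Our purpose is to remove \eqref{power} without putting any comparison function in its place, and to decide exactly when a ground state exists. The assumptions are the following.

\medskip
\noindent{\bf(V)} $V\in L^\infty(\R^N)$ is $\Z^N$-periodic, $0\in\sigma(S)$ and $\beta:=\inf\big(\sigma(S)\cap(0,\infty)\big)>0$.

\noindent{\bf(G1)} $g:\R^N\times\R\to\R$ is continuous and $\Z^N$-periodic in $x$.

\noindent{\bf(G2)} $|g(x,u)|\le C(1+|u|^{p-1})$ for some $p\in(2,2^*)$, and $g(x,u)=o(u)$ as $u\to0$, uniformly in $x$.

\noindent{\bf(G3)} $g(x,u)/|u|$ is nondecreasing in $u$ on each of the half-lines $u<0$ and $u>0$.

\noindent{\bf(G4)} The set $A:=\{x:\ g(x,u)\ne0\hbox{ for all }u\ne0\}$ has positive measure.
\medskip

Strict monotonicity implies (G4), and (G4) cannot be omitted (Remark \ref{RemSharp}). The following terms satisfy (G1)--(G4) and violate \eqref{power}:
$$e^{-1/|u|}|u|^{p-2}u,\qquad\frac{u}{\ln(1+|u|^{2-p})},\qquad|u|^{r(x)-2}u,\qquad\Gamma(x)|u|^{p-2}u.$$
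Here $r$ and $\Gamma$ are continuous and periodic, $r$ is nonconstant with values in $(2,2^*)$, and $\Gamma\ge0$ vanishes somewhere but not identically.

Let $H^1(\R^N)=E^+\oplus E'$ be the splitting which corresponds to the parts of $\sigma(S)$ in $[\beta,\infty)$ and in $(-\infty,0]$. The energy is
$$\J(u):=\frac12\int_{\R^N}|\nabla u|^2+V(x)u^2\,dx-\int_{\R^N}G(x,u)\,dx,$$
and we set
$$c:=\inf_{v\in E^+\setminus\{0\}}\ \sup_{t\ge0,\ z\in E'}\J(tv+z)\in(0,\infty].$$
By (G3) the slopes $W_\pm(x):=\lim_{u\to\pm\infty}g(x,u)/u\in[0,\infty]$ exist. Let $G_\infty(x,u):=\frac12W_\pm(x)u^2$ for $\pm u>0$ and $G_\infty(x,0):=0$. Define $\J_\infty:H^1(\R^N)\to[-\infty,\infty)$ like $\J$, with $G_\infty$ instead of $G$. In Section \ref{SecVar} we extend $\J$ to a larger space, which does not depend on $g$, and we define there the Nehari--Pankov set $\cN$.

\begin{Th}\label{Th1}
Under {\rm(V)} and {\rm(G1)--(G4)} the following statements are equivalent.
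\begin{itemize}
\item[\rm(i)] $\sup_{z\in E'}\J_\infty(v+z)<0$ for some $v\in E^+$.
\item[\rm(ii)] $\cN\ne\emptyset$.
\item[\rm(iii)] Problem \eqref{NSE} has a ground state, that is, a solution $u\in\cN$ with $\J(u)=\inf_\cN\J$.
\end{itemize}
In this case $\J(u)=c>0$ and $u\in H^2_{loc}(\R^N)\cap W^{1,\infty}(\R^N)$. The statements hold if $W_+=W_-=\infty$ on a set of positive measure, or if $\inf W_\pm>\beta$ for both signs. They fail if $\sup W_\pm\le\beta$ for both signs.
\end{Th}

In particular, the hypotheses of \cite{SW} on $g$ give a ground state at the edge with no addition. For $N\le2$ every nontrivial solution of \eqref{NSE} belongs to $\cN$, so (i) is then necessary and sufficient for the existence of a nontrivial solution. For $N\ge3$ the set $\cN$ contains all nontrivial solutions in $L^{2^*}(\R^N)$; we do not know whether it contains all the others.

Two solutions are called geometrically distinct if they are not $\Z^N$-translates of each other. The next result requires no symmetry of $g$ in $u$.

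\begin{Th}\label{Th2}
Assume {\rm(V)}, {\rm(G1)--(G4)} and {\rm(i)}. For every $\eta>0$, problem \eqref{NSE} has infinitely many geometrically distinct solutions $u\in\cN$ with $\J(u)<2c+\eta$.
\end{Th}

For mere existence, monotonicity can be dropped as well. Put
$$H(x,u):=\tfrac12g(x,u)u-G(x,u),\qquad\cE(u):=\int_{\R^N}H(x,u)\,dx,\qquad q:=\frac p{p-2}.$$
We have $\cE=\J$ on $\cN$ and $q>\max\{1,N/2\}$. The following condition is of the type introduced by Ding and Lee \cite{DL}. It is implied by (G3), and also by \eqref{AR}.

\medskip
\noindent{\bf(G5)} $G\ge0$, $H\ge0$, and for each $\eps>0$ there is $C_\eps$ with $\big(g(x,u)/u-\eps\big)_+^q\le C_\eps H(x,u)$ for $u\ne0$.

\begin{Th}\label{Th3}
Assume {\rm(V)}, {\rm(G1)}, {\rm(G2)}, {\rm(G4)}, {\rm(G5)}, and let $G(x,u)/u^2\to\infty$ as $|u|\to\infty$, uniformly for $x$ in some ball. Then \eqref{NSE} has a solution $u\neq0$ with $\int_{\R^N}g(x,u)u\,dx<\infty$ such that $\cE(u)\le\cE(\tilde u)$ for every solution $\tilde u\in\cN$. In particular, {\rm(V)}, {\rm(G1)}, {\rm(G2)} and \eqref{AR} suffice for this conclusion.
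\end{Th}

Section \ref{SecVar} introduces the function space. There unique continuation gives an $L^\infty$-bound, which replaces the $L^\mu$-bound provided by \eqref{power}. In Section \ref{SecRed} we take the supremum of $\J$ over $E'$, a reduction used in \cite{BJS,Ackermann,MSS}. In our setting the supremum need not be attained in $H^1(\R^N)$, and the extension of $\J$ need not be differentiable. We show that the reduced functional is nevertheless of class $C^1$ and splits along weakly convergent sequences. The three theorems are proved in Sections \ref{SecGround}, \ref{SecMult} and \ref{SecNon}.

\section{Variational setting}\label{SecVar}

Integrals and function spaces are over $\R^N$ unless indicated otherwise. We write $|\cdot|_r$ for the $L^r$-norm, $p':=p/(p-1)$ and $\tau_yu:=u(\cdot-y)$. All translations are by $y\in\Z^N$, and $Q$ runs through the cubes $y+[0,1]^N$. Until the end of Section \ref{SecMult} we assume (V) and (G1)--(G4).

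\subsection{The nonlinear term}

Let $W(x,s):=g(x,s)/s$ and $W(x,0):=0$. This function is nonnegative, and nondecreasing in $|s|$ on each half-line. Hence $g(x,\cdot)$ is nondecreasing, and strictly increasing where it is nonzero. Moreover $G(x,\cdot)$ is convex, and $G(x,ts)/t^2$ is nondecreasing in $t>0$ with limit $G_\infty(x,s)$. The first inequality below is a form of \cite[Lemma 2.2]{SW}; see also \cite{Liu}.

\begin{Lem}\label{LemIneq}
Condition {\rm(G5)} holds. For $s,\sigma\in\R$, $t\ge0$ and $K\ge1$ we have
\begin{align}
G(x,\sigma)&\ge t\,g(x,s)\sigma-\tfrac{t^2}2g(x,s)s-H(x,s),\label{SWineq}\\
g(x,s)\sigma&\le Kg(x,s)s+K^{-1}g(x,\sigma)\sigma.\label{Kineq}
\end{align}
\end{Lem}

\begin{proof}
We may assume $s\ne0$. On the half-line $s\sigma\ge0$ the function $\sigma\mapsto\frac12W(x,s)\sigma^2-G(x,\sigma)$ is maximal at $\sigma=s$. Thus
\begin{equation}\label{Hmax}
H(x,s)\ge\tfrac12W(x,s)\sigma^2-G(x,\sigma)\qquad\hbox{for }s\sigma\ge0,
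\end{equation}
and in particular $H\ge0$. Inserting $G(x,\sigma)\le\frac\eps2\sigma^2+C_\eps|\sigma|^p$ and maximizing in $\sigma$, we get (G5).

If $s\sigma\ge0$, then \eqref{SWineq} follows from \eqref{Hmax} and $\sigma^2\ge2ts\sigma-t^2s^2$. Otherwise its right-hand side is nonpositive. Inequality \eqref{Kineq} is obvious unless $\sigma/s>K$, and in that case $|g(x,s)|\le|g(x,\sigma)|/K$.
\end{proof}

By (G3) and (G4),
\begin{equation}\label{Winf}
\liminf_{|s|\to\infty}W(x,s)>0\quad\hbox{for $x$ in a set of positive measure.}
\end{equation}
The rest of this section and Lemma \ref{LemBound} use (G3) only through (G5) and \eqref{Winf}.

Put $D(u):=\int g(x,u)u\in[0,\infty]$. Given $\eps>0$, condition (G2) yields $g(x,s)^2\le\eps^2g(x,s)s$ for small $|s|$, and $|g(x,s)|^{p'}\le C_\eps g(x,s)s$ for the remaining $s$. Therefore
\begin{equation}\label{dual}
\int|g(x,u)h|\le\eps D(u)^{1/2}|h|_2+C_\eps D(u)^{1/p'}|h|_p.
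\end{equation}

\subsection{Function space}

We shall use the following unique continuation theorem.

\medskip
\noindent{\bf(UC)} If $U\in L^q_{loc}$ and $\psi\in H^1_{loc}\setminus\{0\}$ solves $-\Delta\psi=U\psi$ in $\R^N$, then $\psi\ne0$ a.e.
\medskip

For $N\ge3$ see \cite{JK,FG}. For $N=1$ it follows from uniqueness for the initial value problem. For $N=2$ divide $\psi$ locally by a positive continuous solution $\phi$. The quotient $h$ solves ${\rm div}(\phi^2\nabla h)=0$, so it is a harmonic function composed with a quasiconformal map \cite[Chapter 16]{AIM}, and such maps preserve null sets.

Let $P'$ be the spectral projection of $S$ for $(-\infty,0]$, so that $E'=P'L^2$ and $E^+=H^1\cap\ker P'$. Since $S$ is bounded below, all its powers are bounded on $E'$. Elliptic regularity gives
$$\|z\|_{H^2}+|z|_\infty\le C|z|_2\qquad\hbox{for }z\in E'.$$
Let $\Lambda:=|S|^{1/2}$. It is injective, because $S$ has no eigenvalues \cite{Kuchment}. Define
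$$X':=\{w\in L^\infty:\ Sw=-\Lambda\zeta\hbox{ in the sense of distributions for some }\zeta\in E'\},$$
and put $\Lambda w:=\zeta$ for $w\in X'$. Then $E'\subset X'$, and the two meanings of $\Lambda$ agree on $E'$. Any $w\in E^+\cap X'$ lies in $H^2$ and satisfies $Sw=0$, so $w=0$. We work in the space
$$X:=E^+\oplus X',\qquad u=u^++u',\qquad\langle u,h\rangle:=\int\Lambda u\,\Lambda h,\qquad\|u\|:=|\Lambda u|_2.$$
On $E^+$ the norm $\|\cdot\|$ is equivalent to that of $H^1$. On $X'$ it is only a seminorm. For $w\in X'$ we have $Sw\in E'$, and hence
\begin{equation}\label{Xreg}
|Sw|_2+|Sw|_\infty\le C\|w\|,\qquad|\nabla w|_\infty\le C(|w|_\infty+\|w\|).
\end{equation}
The energy extends to $X$ by
$$\J(u):=\tfrac12\|u^+\|^2-I(u),\qquad I(u):=\tfrac12\|u'\|^2+\int G(x,u)\in[0,\infty].$$
All these objects are invariant under translations.

\begin{Lem}\label{LemComp}
Let $(u_n)\subset X$ and let $\|u_n^+\|+I(u_n)$ be bounded. Then there is $u\in X$ such that, along a subsequence,
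$$u_n^+\wto u^+\hbox{ in }E^+,\qquad\Lambda u_n'\wto\Lambda u'\hbox{ in }L^2,\qquad u_n\to u\hbox{ in }L^p_{loc}\hbox{ and a.e.}$$
If $D(u_n)$ is also bounded, then $D(u)<\infty$ and $g(x,u_n)\wto g(x,u)$ in $H^{-1}$.
\end{Lem}

\begin{proof}
Suppose that $\mu_n:=|u_n'|_\infty\to\infty$ along a subsequence. After translations, $|u_n'|\ge\mu_n/2$ somewhere in $[0,1]^N$. By \eqref{Xreg} we may assume that $u_n'/\mu_n$ converges locally uniformly to some $\psi\ne0$ with $S\psi=0$, and that $u_n^+/\mu_n\to0$ a.e. By (UC), $|u_n|\to\infty$ a.e. Now \eqref{Winf} and Fatou's lemma give $\int G(x,u_n)\to\infty$, a contradiction.

Thus $(u_n')$ is bounded in $W^{1,\infty}$, and the first claim follows from the Arzel\`a--Ascoli and Rellich theorems. The second follows from Fatou's lemma, \eqref{dual} and the convergence $g(x,u_n)\to g(x,u)$ in $L^{p'}_{loc}$.
\end{proof}

\begin{Lem}\label{LemObs}
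Let $A_0$ be a periodic set of positive measure. If $w\in X'$ is square integrable on $A_0$, then $w\in E'$ and $|w|_2\le C(\|w\|+|w|_{L^2(A_0)})$.
\end{Lem}

\begin{proof}
We first show that
\begin{equation}\label{obs}
\|\varphi\|_{H^2}\le C\big(|S\varphi|_2+|\varphi|_{L^2(A_0)}\big)\qquad\hbox{for }\varphi\in H^2.
\end{equation}
It is enough to estimate $|\varphi|_2$. By the Floquet transform \cite{Kuchment}, it suffices to do this for the operators $S(k)=-(\nabla+ik)^2+V$ on $\R^N/\Z^N$, uniformly in $k\in[0,2\pi]^N$. If that estimate failed, compactness would give $k$ and $\phi\neq0$ with $S(k)\phi=0$ and $\phi=0$ on $A_0$. The real or the imaginary part of $e^{ik\cdot x}\phi$ would contradict (UC).

Now let $\chi:=\exp(-\eps\sqrt{1+|x|^2})$ and $\varphi:=\chi w\in H^2$. Then $|S\varphi-\chi Sw|\le C\eps(|\varphi|+|\nabla\varphi|)$. For small $\eps$ this error is absorbed in the left-hand side of \eqref{obs}. Letting $\eps\to0$ and using \eqref{Xreg}, we obtain the estimate and $w\in H^2$. Since $Sw\in E'$, also $w\in E'$.
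\end{proof}

\subsection{Nehari--Pankov set}

Let $\cD:=\{u\in X:\ D(u)<\infty\}$. The functional $\J$ is finite on $\cD$. For $u\in\cD$ and $h\in H^1+\R u$ we use the notation
$$\J'(u)h:=\langle u^+,h^+\rangle-\langle u',h'\rangle-\int g(x,u)h,$$
which makes sense by \eqref{dual}. As an element of $H^{-1}$, $\J'(u)$ equals $Su-g(x,u)$. Note that $\J(u)-\frac12\J'(u)u=\cE(u)$. Following \cite{Pankov,SW,MSS}, we set
\begin{align*}
\cM&:=\{u\in\cD:\ \J'(u)h=0\hbox{ for all }h\in E'+\R u'\},\\
\cN&:=\{u\in\cM:\ u^+\ne0,\ \J'(u)u=0\}.
\end{align*}
Thus $u\in\cD$ belongs to $\cM$ exactly when $f:=g(x,u)$ satisfies
\begin{equation}\label{EL}
\langle u',z\rangle+\int fz=0\quad\hbox{for all }z\in E',\qquad\|u'\|^2+D(u)=\int fu^+.
\end{equation}
Under the hypotheses of \cite{Med}, the space used there is contained in $X$, and the Nehari--Pankov manifold used there is contained in $\cN$.

\begin{Lem}\label{LemSol}
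{\rm(a)} If $u\in\cD$ and $Su=g(x,u)$, then $u\in H^2_{loc}\cap W^{1,\infty}$ and $u(x)\to0$ as $|x|\to\infty$.

{\rm(b)} Let $u\in H^1_{loc}\setminus\{0\}$ solve \eqref{NSE}. If $N\le2$ or $u\in L^{2^*}$, then $u\in\cN$.
\end{Lem}

\begin{proof}
(a) Since $\sup_Q\|u\|_{H^1(Q)}<\infty$ and $p<2^*$, the usual local bootstrap gives the regularity. Let $\psi$ be a locally uniform limit of translates $\tau_{y_n}u$ with $|y_n|\to\infty$. As $D(u)<\infty$, we have $g(x,\psi)=0$. Hence $S\psi=0$ and $\psi=0$ on $A$. By (UC), $\psi=0$. This proves the decay.

(b) By local regularity $u$ is bounded, so $W(x,u)$ is bounded and tends to $0$ at infinity. Let $f:=g(x,u)$, $\chi_n:=\chi(\cdot/n)$ and $u_n:=\chi_nu\in H^2$. Here $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. Caccioppoli's inequality gives
$$|Su_n-\chi_nf|_2^2+\int|\nabla\chi_n|^2u^2\le\frac C{n^2}\int_{n-1<|x|<2n+1}u^2\to0,$$
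where we used $u(x)\to0$ if $N\le2$, and H\"older's inequality otherwise. Therefore
\begin{gather*}
\|u_n^+\|^2-\|u_n'\|^2=\int\chi_n^2fu+\int|\nabla\chi_n|^2u^2=\int\chi_n^2fu+o(1),\\
\beta\|u_n^+\|^2\le|Su_n|_2^2\le2|\chi_nf|_2^2+o(1)\le\frac\beta2\int\chi_n^2fu+C.
\end{gather*}
It follows that $D(u)<\infty$, $f\in L^2$, and $\|u_n'\|$ is bounded. Hence $Su_n\to f$ in $L^2$ and $u_n^+$ converges to some $v$ in $E^+$. We may assume $\Lambda u_n'\wto\zeta\in E'$. The function $w:=u-v$ satisfies $Sw=-\Lambda\zeta\in L^\infty$ and $\sup_Q|w|_{L^2(Q)}<\infty$, so it is bounded.

Thus $u\in\cD$ and $\J'(u)=0$ on $H^1$. Passing to the limit in $\J'(u)u_n=0$, we get $\J'(u)u=0$, so $u\in\cM$. If $u^+=0$, then $D(u)=0$ by \eqref{EL}, and $u=0$ as in (a).
\end{proof}

\section{Reduced functional}\label{SecRed}

For $v\in E^+$ let
$$R(v):=\inf_{z\in E'}I(v+z),\qquad\Phi(v):=\tfrac12\|v\|^2-R(v)=\sup_{z\in E'}\J(v+z).$$
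Then $c=\inf_{v\ne0}\sup_{t\ge0}\Phi(tv)$. The functional $R$ is convex and translation invariant, and $0\le R(v)\le\int G(x,v)$. Hence it is continuous, and $R(v)=o(\|v\|^2)$ as $v\to0$.

\begin{Lem}\label{LemMin}
For each $v\in E^+$ there is $u\in\cM$ with $u^+=v$ and $I(u)=R(v)$. It is the limit, in the sense of Lemma \ref{LemComp}, of a sequence $v+z_n$ with $z_n\in E'$ and $I(v+z_n)\to R(v)$.
\end{Lem}

\begin{proof}
Let $z_n$ minimize the convex and coercive $C^1$-functional $I(v+z)+\frac1{2n}|z|_2^2$ on $(E',|\cdot|_2)$. Put $u_n:=v+z_n$ and $f_n:=g(x,u_n)$. The minimal values decrease to $R(v)$, so $I(u_n)\to R(v)$ and $\frac1n|z_n|_2^2\to0$. The Euler equation gives
\begin{equation}\label{ELn}
\langle z_n,z\rangle+\frac1n\int z_nz+\int f_nz=0\quad(z\in E'),\qquad\|z_n\|^2+\frac1n|z_n|_2^2+D(u_n)=\int f_nv.
\end{equation}
By \eqref{dual}, $D(u_n)$ is bounded. Let $u\in\cD$ be the limit given by Lemma \ref{LemComp} and let $f:=g(x,u)$. From \eqref{ELn} we obtain the first equation in \eqref{EL}, and
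\begin{equation}\label{half}
\|u'\|^2+D(u)\le\lim_{n\to\infty}\big(\|z_n\|^2+D(u_n)\big)=\int fv.
\end{equation}

We show that nothing is lost in the limit. The first equation in \eqref{EL} with $z=z_n$ reads $\int fv=\langle u',z_n\rangle+\int fu_n$. Here $\langle u',z_n\rangle\to\|u'\|^2$ and $fu_n\to fu$ in $L^1_{loc}$. By \eqref{Kineq},
$$\int_{|x|>\rho}fu_n\le K\int_{|x|>\rho}fu+\frac CK.$$
Letting $n$, $\rho$ and $K$ tend to infinity in this order, we get $\int fv\le\|u'\|^2+D(u)$.

So equality holds in \eqref{half}. This means that $u\in\cM$, $\|z_n\|\to\|u'\|$ and $D(u_n)\to D(u)$. The nonnegative functions $f_nu_n$ therefore converge in $L^1$. They dominate $G(x,u_n)$, so $I(u_n)\to I(u)$.
\end{proof}

For each $v$ we fix one such $u$ and call it $m(v)$.

\begin{Lem}\label{LemC1}
{\rm(a)} $R\in C^1(E^+,\R)$ and $R'(v)h=\int g(x,m(v))h$. Consequently
$$\J'(m(v))h=\Phi'(v)h^+\quad\hbox{for }h\in H^1,\qquad\cE(m(v))=\Phi(v)-\tfrac12\Phi'(v)v.$$

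{\rm(b)} For each bounded subset of $E^+$ and each $\eps>0$ there is $C_\eps$ such that $|R'(v)h|\le\eps\|h\|+C_\eps|h|_p$ for $v$ in this set and $h\in E^+$.

{\rm(c)} For $u\in\cM$, $\tilde v\in E^+$ and $t\ge0$,
\begin{equation}\label{support}
R(\tilde v)\ge t\int g(x,u)\tilde v-\frac{t^2}2\int g(x,u)u^+-\cE(u).
\end{equation}
In particular $\J\ge c$ on $\cN$, the function $s\mapsto\Phi(\sqrt s\,v)$ is concave on $[0,\infty)$, and
\begin{equation}\label{ray}
\Phi(tv)\le\cE(m(v))+\tfrac{t^2}2\Phi'(v)v\qquad\hbox{for }v\in E^+,\ t\ge0.
\end{equation}
\end{Lem}

\begin{proof}
(a) Let $u=m(v)$, $f=g(x,u)$ and $\Theta(x,s,\sigma):=G(x,\sigma)-G(x,s)-g(x,s)(\sigma-s)\ge0$. For $\tilde v\in E^+$ and $z\in E'$, \eqref{EL} gives
$$I(\tilde v+z)=R(v)+\int f(\tilde v-v)+\tfrac12\|z-u'\|^2+\int\Theta(x,u,\tilde v+z).$$
Let $z$ run through the sequence which defines $m(\tilde v)$. By lower semicontinuity,
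\begin{equation}\label{Breg}
R(\tilde v)\ge R(v)+\int f(\tilde v-v)+\tfrac12\|m(\tilde v)'-u'\|^2+\int\Theta(x,u,m(\tilde v)).
\end{equation}
Using this also with $v$ and $\tilde v$ interchanged, we find
$$0\le R(\tilde v)-R(v)-\int f(\tilde v-v)\le\int\big(g(x,m(\tilde v))-f\big)(\tilde v-v).$$
So it suffices to prove that $v\mapsto g(x,m(v))\in H^{-1}$ is continuous.

Let $v_n\to v$, $u_n:=m(v_n)$ and $f_n:=g(x,u_n)$. By \eqref{EL} and \eqref{dual}, $D\circ m$ is bounded on bounded sets. Hence, along a subsequence, $u_n$ tends to some $\hat u$ as in Lemma \ref{LemComp}. By \eqref{Breg} and Fatou's lemma, $\|u_n'-u'\|\to0$ and $\Theta(x,u,\hat u)=0$ a.e. So for a.e.\ $x$ the function $g(x,\cdot)$ is constant between $u(x)$ and $\hat u(x)$. This means that $\hat u(x)=u(x)$ or $g(x,\hat u(x))=f(x)=0$.

Therefore $f_n\to f$ in $L^{p'}_{loc}$ and weakly in $H^{-1}$, and $f_nu_n\to fu$ a.e. By \eqref{EL},
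$$D(u_n)=\int f_nv_n-\|u_n'\|^2\to D(u).$$
Hence $f_nu_n\to fu$ in $L^1$. Applying \eqref{dual} outside a large ball, we conclude that $f_n\to f$ in $H^{-1}$.

(b) This follows from (a), \eqref{dual} and the bound on $D\circ m$.

(c) Let $f=g(x,u)$ and $z\in E'$. By $\|z-tu'\|^2\ge0$ and \eqref{SWineq},
$$I(\tilde v+z)\ge t\langle u',z\rangle-\tfrac{t^2}2\|u'\|^2+t\int f(\tilde v+z)-\tfrac{t^2}2D(u)-\cE(u).$$
Together with \eqref{EL} this is \eqref{support}. Taking $\tilde v=tu^+$ we get $\Phi(tu^+)\le\cE(u)+\frac{t^2}2\J'(u)u$. For $u\in\cN$ this shows $c\le\J(u)$. For $u=m(v)$ it is \eqref{ray}, with equality at $t=1$. Applying \eqref{ray} to multiples of $v$, we see that $s\mapsto\Phi(\sqrt s\,v)$ lies below each of its tangents.
\end{proof}

The next lemma gives a splitting of Brezis--Lieb type, like those used in \cite{Ackermann}. We have no decay rate for $m(v)$, and a sum of two elements of $\cD$ need not have finite energy. For this reason we add the functions $g(x,m(v))$ instead, and argue by convex duality.

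\begin{Lem}\label{LemSplit}
Let $v\in E^+$ and $\rho_n\wto0$ in $E^+$. Then:

{\rm(a)} $R(v+\rho_n)-R(\rho_n)\to R(v)$;

{\rm(b)} $\Phi'(v+\rho_n)h\to\Phi'(v)h$ for each $h\in E^+$;

{\rm(c)} $\liminf_{n\to\infty}\cE(m(v+\rho_n))\ge\cE(m(v))$.
\end{Lem}

\begin{proof}
{\em Step 1.} Let $v_0,\dots,v_k\in E^+$, let $|y_n^i-y_n^j|\to\infty$ for $i\ne j$, and put $\sigma_n:=\sum_j\tau_{y_n^j}v_j$. We claim that $R(\sigma_n)\to\sum_jR(v_j)$.

For fixed $z_j\in E'$ we have
$$R(\sigma_n)\le I\Big(\sum_j\tau_{y_n^j}(v_j+z_j)\Big)\to\sum_jI(v_j+z_j).$$
Indeed, the mixed quadratic terms tend to zero, and in $\int G$ we may approximate each $v_j+z_j$ in $H^1$ by compactly supported functions. Hence $\limsup R(\sigma_n)\le\sum_jR(v_j)$.

For the lower bound let $G^*(x,\xi):=\sup_s(\xi s-G(x,s))\in[0,\infty]$. For $t\ge1$ we have $G(x,ts)\ge t^2G(x,s)$, and so $G^*(x,t\xi)\le t^2G^*(x,\xi)$. By convexity,
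$$G^*(x,\xi_1+\xi_2)\le\frac{G^*(x,\xi_1)}\theta+\frac{G^*(x,\xi_2)}{1-\theta}\qquad\hbox{for }0<\theta<1.$$
Minimizing in $\theta$ shows that $G^*(x,\cdot)^{1/2}$ is subadditive.

Let $u_j:=m(v_j)$, $f_j:=g(x,u_j)$ and
$$\gamma_j:=G^*(x,f_j)^{1/2}=\big(f_ju_j-G(x,u_j)\big)^{1/2}\in L^2.$$
Put $F_n:=\sum_j\tau_{y_n^j}f_j$ and $w_n:=\sum_j\tau_{y_n^j}u_j'$. By \eqref{EL}, $\langle w_n,z\rangle+\int F_nz=0$ for every $z\in E'$. Hence
\begin{align*}
I(\sigma_n+z)&\ge\langle w_n,z\rangle-\tfrac12\|w_n\|^2+\int F_n(\sigma_n+z)-\int G^*(x,F_n)\\
&\ge\int F_n\sigma_n-\tfrac12\|w_n\|^2-\Big|\sum_j\tau_{y_n^j}\gamma_j\Big|_2^2.
\end{align*}
The last expression does not depend on $z$, and its mixed terms tend to zero. By \eqref{EL}, its limit is
$$\sum_j\Big(\int f_jv_j-\tfrac12\|u_j'\|^2-D(u_j)+\int G(x,u_j)\Big)=\sum_jI(u_j)=\sum_jR(v_j).$$

{\em Step 2.} We apply the profile decomposition for bounded sequences in $H^1$ \cite{HK}, with the centres rounded to lattice points. Along a subsequence there are at most countably many $v_j\ne0$, $j\ge1$, and points $y_n^j\in\Z^N$ such that $|y_n^i-y_n^j|\to\infty$ for $i\ne j$, $\tau_{-y_n^j}\rho_n\wto v_j$, $\sum_j\|v_j\|_{H^1}^2<\infty$, and
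$$\lim_{k\to\infty}\limsup_{n\to\infty}|\rho_n-\sigma_n^k|_p=0,\qquad\hbox{where }\sigma_n^k:=\sum_{1\le j\le k}\tau_{y_n^j}v_j.$$
Here $v_j\in E^+$, and $|y_n^j|\to\infty$ because $\rho_n\wto0$. Step 1, used with and without the term $v_0=v$, $y^0_n=0$, gives $R(v+\sigma_n^k)-R(\sigma_n^k)\to R(v)$ for each $k$. Moreover $\limsup_n\|\sigma_n^k\|$ is bounded independently of $k$. So by Lemma \ref{LemC1}(b), replacing $\sigma_n^k$ by $\rho_n$ causes an error whose upper limit in $n$ tends to $0$ as $k\to\infty$. The argument applies to every subsequence, and (a) follows.

{\em Step 3.} By convexity and (a), for $t>0$,
$$tR'(v+\rho_n)h\le R(v+th+\rho_n)-R(v+\rho_n)\to R(v+th)-R(v).$$
Dividing by $t$, letting $t\to0$ and doing the same for $-h$, we get (b).

For $0<t<1$ put $e_t(v):=\big(t^2R(v)-R(tv)\big)/(1-t^2)$. Since $s\mapsto R(\sqrt s\,v)$ is convex and vanishes at $0$, we have $0\le e_t(v)\le\cE(m(v))$, and $e_t(v)\to\cE(m(v))$ as $t\to1$. By (a),
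$$\cE(m(v+\rho_n))\ge e_t(v+\rho_n)=e_t(v)+e_t(\rho_n)+o(1)\ge e_t(v)+o(1).$$
This proves (c).
\end{proof}

\section{Ground state solutions}\label{SecGround}

We begin with an a priori bound in which no superlinearity is needed.

\begin{Lem}\label{LemBound}
There is no sequence $(u_n)\subset\cD$ such that $\|u_n^+\|\to\infty$ and
\begin{equation}\label{seq}
\sup_n\cE(u_n)<\infty,\qquad\sup_n\int g(x,u_n)u_n'<\infty,\qquad\|\J'(u_n)\|_{H^{-1}}=o(\|u_n^+\|).
\end{equation}
\end{Lem}

\begin{proof}
Suppose there is one. Put $v_n:=u_n^+$, $W_n:=W(x,u_n)$, $f_n:=W_nu_n$ and
$$L_n:=\sup_Q\|u_n\|_{H^1(Q)}<\infty,\qquad M_n:=\sup_Q|u_n|_{L^2(Q)}.$$
By (G5), $\int(W_n-\eps)_+^q\le C_\eps$ for each $\eps>0$. In particular $|W_n|_{L^q(Q)}\le C$ for all $n$ and $Q$.

Let $\Omega_n$ be the union of those $Q$ for which $|(W_n-\eps)_+|_{L^q(Q)}>\eps$. Their number is bounded in terms of $\eps$ only. Since $\frac1q+\frac2p=1$, the H\"older and Sobolev inequalities on each cube give
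$$\int_{\Omega_n}f_nv_n\le C_\eps L_n\|v_n\|,\qquad\int_{\Omega_n^c}f_nv_n\le\frac12D(u_n)+\frac12\int_{\Omega_n^c}W_nv_n^2\le\frac12D(u_n)+C\eps\|v_n\|^2.$$
By \eqref{seq}, $D(u_n)\le\int f_nv_n+C$ and $\int f_nv_n=(1+o(1))\|v_n\|^2$. Fixing a small $\eps$, we obtain $\|v_n\|\le CL_n$ for large $n$.

Next let $\chi$ be a translate of a fixed cut-off function, equal to $1$ on $Q$. Testing $Su_n=W_nu_n+\J'(u_n)$ with $\chi^2u_n$, we find
$$\|\chi u_n\|_{H^1}^2\le CM_n^2+C|\chi u_n|_p^2+C\|\J'(u_n)\|_{H^{-1}}\|\chi u_n\|_{H^1}.$$
As $p<2^*$, interpolation yields $L_n\le CM_n+o(\|v_n\|)=CM_n+o(L_n)$. Thus $\|v_n\|+L_n\le CM_n$ for large $n$, and $M_n\to\infty$.

Translate so that $|u_n|_{L^2([0,1]^N)}\ge M_n/2$. Along a subsequence, $u_n/M_n\to\psi\ne0$ weakly in $H^1_{loc}$, strongly in $L^p_{loc}$ and a.e., and $W_n\wto U$ in $L^q_{loc}$. Then $S\psi=U\psi$. By (UC), $|u_n|\to\infty$ a.e. The function $\liminf_{|s|\to\infty}H(x,s)$ is periodic. By (G5) and \eqref{Winf} it is positive on a set of positive measure, so its integral over $\R^N$ is infinite. Fatou's lemma gives $\cE(u_n)\to\infty$, a contradiction.
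\end{proof}

For $u_n=m(v_n)$ the second condition in \eqref{seq} always holds, because $\int g(x,u_n)u_n'=-\|u_n'\|^2$. Let $c_0$ be the infimum of $\max\Phi\circ\gamma$ over all paths $\gamma$ in $E^+$ which join $0$ to a point of $\{\Phi<0\}$.

\begin{Lem}\label{LemMP}
If $c<\infty$, then $\Phi$ takes a negative value and $0<c_0\le c$.
\end{Lem}

\begin{proof}
Since $\Phi(v)\ge\frac14\|v\|^2$ near $0$, we have $c_0>0$. Let $v\ne0$ and $d:=\sup_{t\ge0}\Phi(tv)<\infty$. We need an admissible path on which $\Phi\le d$. If $\Phi(tv)<0$ for some $t$, we take a segment.

Otherwise the concave function $\Phi(\sqrt s\,v)$ is nonnegative on $[0,\infty)$, hence nondecreasing. Then $\cE(m(tv))\le\Phi(tv)\le d$ for all $t$. By Lemma \ref{LemBound} there is $t$ such that $\xi:=\nabla\Phi(tv)$ satisfies $\|\xi\|^2>2d$. Since $R$ is convex,
$$\Phi(tv-s\xi)\le d-\big(s-\tfrac{s^2}2\big)\|\xi\|^2\qquad\hbox{for }0\le s\le1.$$
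The polygonal path through $0$, $tv$ and $tv-\xi$ has the required properties.
\end{proof}

\begin{Lem}\label{LemCrit}
Condition {\rm(i)} holds if and only if $c<\infty$.
\end{Lem}

\begin{proof}
If $c<\infty$, then (i) follows from Lemma \ref{LemMP}, because $\J_\infty\le\J$.

Conversely, let $v$ be as in (i). By concavity it suffices to show that $\Phi(tv)<0$ for some $t>0$. If this is false, there are $z_n\in E'$ with $I(n(v+z_n))\le\frac{n^2}2\|v\|^2+1$. Hence
$$\frac12\|z_n\|^2+\int\frac{G(x,k(v+z_n))}{k^2}\le\frac12\|v\|^2+\frac1{n^2}\qquad\hbox{for }1\le k\le n.$$
The case $k=1$ allows us to apply Lemma \ref{LemComp}. Letting $n\to\infty$ and then $k\to\infty$, we find $w\in X'$ with
$$\tfrac12\|w\|^2+\int G_\infty(x,v+w)\le\tfrac12\|v\|^2.$$
For small $\kappa>0$ the periodic set $A_0:=\{\min(W_+,W_-)\ge\kappa\}$ has positive measure, and $w\in L^2(A_0)$. By Lemma \ref{LemObs}, $w\in E'$. Then $\J_\infty(v+w)\ge0$, contrary to (i).
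\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Clearly (iii) implies (ii). By Lemma \ref{LemC1}(c), (ii) implies $c<\infty$, and this is equivalent to (i).

Assume $c<\infty$. By Lemma \ref{LemMP} and the Cerami version of the mountain pass theorem \cite{BBF}, there are $v_n\in E^+$ with
$$\Phi(v_n)\to c_0,\qquad(1+\|v_n\|)\|\Phi'(v_n)\|\to0.$$
Then $\cE(m(v_n))\to c_0$, so $(v_n)$ is bounded by Lemma \ref{LemBound}. If $|v_n|_p\to0$, then Lemma \ref{LemC1}(b) gives $\|v_n\|^2=R'(v_n)v_n+o(1)\to0$, which contradicts $c_0>0$. By Lions' lemma \cite[Lemma 1.21]{Willem} we may therefore assume, after translations, that $v_n\wto v\neq0$.

Lemma \ref{LemSplit}(b) gives $\Phi'(v)=0$. Thus $u:=m(v)$ belongs to $\cN$, and by Lemma \ref{LemSol}(a) it solves \eqref{NSE} and has the stated regularity. By Lemma \ref{LemSplit}(c),
$$c\le\inf_\cN\J\le\J(u)=\cE(u)\le c_0\le c.$$
This proves (iii).

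It remains to check the explicit conditions. If $W_\pm\le\beta$, then $\J_\infty\ge0$ on $E^+$, and (i) fails. If $W_\pm\ge\kappa>\beta$, choose $v\in E^+$ with $\|v\|^2<\kappa|v|_2^2$. Then $2\J_\infty(v+z)\le\|v\|^2-\kappa|v|_2^2$ for all $z\in E'$, so (i) holds.

Finally, let $A_0:=\{W_+=W_-=\infty\}$ have positive measure. Choose functions $\phi_n\in L^2$ which vanish outside a fixed bounded part of $A_0$ and are orthonormal in $H^{-1}$. By Rellich's theorem $\phi_n\to0$ in $H^{-2}$, and so $|P'\phi_n|_2\to0$. The norms of $S^{-1}(\phi_n-P'\phi_n)\in E^+$ are therefore bounded away from zero. After rescaling we obtain, for any $\eps>0$, a function $\phi\in L^2$ vanishing outside $A_0$ and $v\in E^+$ with
$$Sv=\phi-P'\phi,\qquad\|v\|=1,\qquad|P'\phi|_2\le\eps.$$
Let $z\in E'$ and $\J_\infty(v+z)>-\infty$. Then $z=-v$ a.e.\ on $A_0$, so $0=\int\phi(v+z)=1+\int zP'\phi$. By Lemma \ref{LemObs},
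$$1/\eps\le|z|_2\le C(\|z\|+1).$$
For small $\eps$ this forces $\|z\|\ge2$, and hence $\J_\infty(v+z)\le-\frac32$. So (i) holds.
\end{proof}

\begin{Rem}\label{RemSharp}
(a) Let $N=1$ and let $g$ satisfy (G1)--(G3), but vanish for all small $|u|$. A solution of \eqref{NSE} then solves $Su=0$ near $+\infty$. Since $0\in\sigma(S)$, both Floquet multipliers have modulus one. Hence $u=0$ near $+\infty$, and so everywhere. For $g(u)=(|u|-1)_+^{p-1}{\rm sgn}\,u$, condition (i) holds nevertheless. Thus (G4) cannot be omitted, although it is not needed in a gap \cite{PKS}. In particular, for $N=1$ and an odd $g=g(u)$ satisfying (G1)--(G3), a nontrivial solution exists if and only if $g>0$ on $(0,\infty)$ and $\lim_{u\to\infty}g(u)/u>\beta$.

(b) If \eqref{power} holds, then \eqref{Hmax} with $\sigma$ a small multiple of $s$ gives $H(x,s)\ge b_1|s|^\mu$ for $|s|\le1$, where $b_1>0$. By Lemma \ref{LemSol}(b), the ground state then minimizes $\cE$ among all nontrivial solutions of \eqref{NSE}, in every dimension. It belongs to $L^t$ for $\mu\le t\le\infty$.
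\end{Rem}

\section{Multiple solutions}\label{SecMult}

Assume (i), and let $v_0\neq0$ be a critical point of $\Phi$ with $\Phi(v_0)=c$. In the next two lemmas we suppose that $v_0$ is an isolated critical point, and we glue two copies of it in the spirit of \cite{CZR,Ackermann}. Closed balls in $E^+$ are denoted by $B(v,r)$. Fix $r\in(0,\|v_0\|/2)$ such that $v_0$ is the only critical point in $B(v_0,r)$ and
$$R(\rho)\le R(2\rho)\le\tfrac12\|\rho\|^2\qquad\hbox{for }\|\rho\|\le2r.$$
Let $T_n$ be the translation by $(n,0,\dots,0)$.

Suppose that $v_n=a+T_nb+\rho_n$, where $\|\rho_n\|\le2r$, $\rho_n\wto0$, and either $b=0$ or $T_n^{-1}\rho_n\wto0$. Applying Lemma \ref{LemSplit}(a) twice, we get
$$R(a+T_nb+t\rho_n)=R(a)+R(b)+R(t\rho_n)+o(1)\qquad\hbox{for }t=1,2.$$
By convexity, $R'(v_n)\rho_n\le R(v_n+\rho_n)-R(v_n)\le R(2\rho_n)+o(1)$. The choice of $r$ now gives
\begin{equation}\label{two}
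\Phi(v_n)\ge\Phi(a)+\Phi(b)+o(1),\qquad\Phi'(v_n)\rho_n\ge\tfrac12\|\rho_n\|^2+o(1).
\end{equation}
The same holds along subsequences. Put $\theta:=r/(4\|v_0\|)$.

\begin{Lem}\label{LemSep}
We have $\Phi((1\pm\theta)v_0)<c$. For each sufficiently small $\eps>0$ there is a weakly sequentially continuous function $\ell:E^+\to\R$ such that $\ell((1-\theta)v_0)>0>\ell((1+\theta)v_0)$, and $\Phi(a)>c-\eps$ whenever $a\in B(v_0,r)$ and $\ell(a)=0$.
\end{Lem}

\begin{proof}
For $u=m(v_0)$, inequality \eqref{support} reads $\Phi(\tilde v)\le c+\frac12\|\tilde v-tv_0\|^2$. So if $\Phi(tv_0)=c$, then $tv_0$ is a critical point. This proves the first claim.

Let $\Phi((1\pm\theta)v_0)\le c-\eps$, and put
$$\cK:=\{a\in B(v_0,r):\ \Phi(a)\le c-\eps\},\qquad\cK_\pm:=\{a\in\cK:\ \pm\Phi'(a)a>0\}.$$
By \eqref{ray} and the definition of $c$,
\begin{equation}\label{sign}
a\ne0\ \hbox{ and }\ \cE(m(a))<c\quad\Longrightarrow\quad\Phi'(a)a>0.
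\end{equation}
Hence $\cK=\cK_+\cup\cK_-$. By concavity, $(1\mp\theta)v_0\in\cK_\pm$.

Let $a_n\in\cK$ and $a_n\wto a$. By \eqref{two} with $b=0$ and Lemma \ref{LemSplit}(b), we have $a\in\cK$ and $\Phi'(a)a\le\liminf\Phi'(a_n)a_n$. So $a\in\cK_-$ if all $a_n\in\cK_-$. If all $a_n\in\cK_+$, then $\cE(m(a_n))\le c-\eps$, and $a\in\cK_+$ by Lemma \ref{LemSplit}(c) and \eqref{sign}.

Thus $\cK_+$ and $\cK_-$ are disjoint and weakly compact. Let $(e_j)$ be an orthonormal basis of $E^+$. The metric ${\rm d}(a,b):=\sum_j2^{-j}|\langle a-b,e_j\rangle|$ induces the weak topology on bounded sets. We may take $\ell:={\rm d}(\cdot,\cK_-)-{\rm d}(\cdot,\cK_+)$.
\end{proof}

\begin{Lem}\label{LemGlue}
For all large $n$ there are critical points $v_n$ of $\Phi$ such that $\|v_n-v_0-T_nv_0\|\to0$.
\end{Lem}

\begin{proof}
Put $\bar v_n:=v_0+T_nv_0$ and $B_n:=B(\bar v_n,r)$.

{\em Step 1.} Let $v_n\in B_n$ for infinitely many $n$. Along a subsequence, $v_n\wto a$ and $T_n^{-1}v_n\wto b$ with $a,b\in B(v_0,r)$. The remainder $\rho_n:=v_n-a-T_nb$ satisfies $\rho_n\wto0$ and $T_n^{-1}\rho_n\wto0$. Hence $\|\rho_n\|^2=\langle v_n-\bar v_n,\rho_n\rangle+o(1)$. So $\|\rho_n\|\le r+o(1)$, and \eqref{two} applies.

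If moreover $\Phi'(v_n)\to0$, then $a$ and $b$ are critical points by Lemma \ref{LemSplit}(b), so $a=b=v_0$. By \eqref{two}, $\|v_n-\bar v_n\|\to0$. Consequently there is $\delta>0$ such that, for large $n$,
\begin{equation}\label{annulus}
\|\Phi'(v)\|\ge\delta\qquad\hbox{if }r/2\le\|v-\bar v_n\|\le r.
\end{equation}
It only remains to show that $B_n$ contains a critical point for large $n$.

{\em Step 2.} Suppose that this fails for infinitely many $n$, and consider only these $n$. Since $B_n$ is weakly compact, Lemma \ref{LemSplit}(b) gives $\inf_{B_n}\|\Phi'\|>0$. Fix $\eps\in(0,\delta r/16)$ so small that Lemma \ref{LemSep} applies and $\Phi((1\pm\theta)v_0)\le c-4\eps$. On the square $\Sigma:=[1-\theta,1+\theta]^2$ define
$$\gamma_n(s,t):=sv_0+tT_nv_0\in B(\bar v_n,r/2).$$
By Lemma \ref{LemSplit}(a), $\Phi(\gamma_n(s,t))\to\Phi(sv_0)+\Phi(tv_0)$. The convergence is uniform, as $\Phi$ is Lipschitz on bounded sets. So for large $n$ we have $\Phi\circ\gamma_n\le2c+\eps$ on $\Sigma$, and $\Phi\circ\gamma_n\le2c-3\eps$ on $\partial\Sigma$.

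On the set of regular points of $\Phi$ take a locally Lipschitz field $Y$ with $\|Y\|\le1$ and $\Phi'(v)Y(v)\ge\frac12\|\Phi'(v)\|$. Move each point $\gamma_n(s,t)$ along the flow of $-Y$, and stop as soon as $\Phi\le2c-3\eps$. By \eqref{annulus}, reaching $\partial B_n$ would lower $\Phi$ by at least $\delta r/4>4\eps$. So the trajectory stays inside $B_n$. There $\Phi$ decreases at a rate bounded away from zero, so the stopping time is finite and continuous in $(s,t)$. We obtain a continuous map $\tilde\gamma_n:\Sigma\to B_n$ with
$$\tilde\gamma_n=\gamma_n\ \hbox{ on }\partial\Sigma,\qquad\Phi\circ\tilde\gamma_n\le2c-3\eps\ \hbox{ on }\Sigma.$$

{\em Step 3.} On $\partial\Sigma$ the maps $\big(\ell(\tilde\gamma_n),\ell(T_n^{-1}\tilde\gamma_n)\big)$ converge uniformly to $\big(\ell(sv_0),\ell(tv_0)\big)$. By the Poincar\'e--Miranda theorem, for large $n$ there is $v_n\in\tilde\gamma_n(\Sigma)$ with $\ell(v_n)=\ell(T_n^{-1}v_n)=0$. The limits $a$ and $b$ from Step 1 satisfy $\ell(a)=\ell(b)=0$. By \eqref{two} and Lemma \ref{LemSep},
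$$2c-3\eps\ge\Phi(a)+\Phi(b)>2c-2\eps,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Each critical point $v\ne0$ of $\Phi$ gives a solution $m(v)\in\cN$ with $\J(m(v))=\Phi(v)$. Since $m(v)^+=v$, different $\Z^N$-orbits give geometrically distinct solutions. Recall that $\tau_yv\wto0$ as $|y|\to\infty$.

If $v_0$ is not isolated, there are distinct critical points $v_n\to v_0$, and $\Phi(v_n)\to c$. An orbit meets $B(v_0,\|v_0\|/2)$ in a finite set, so the $v_n$ lie on infinitely many orbits.

If $v_0$ is isolated, take $v_n$ from Lemma \ref{LemGlue}. Then $\Phi(v_n)\to2c$. Suppose that $v_n=\tau_{y_n}v$ for some $v$ and infinitely many $n$. Since $v_n\wto v_0\ne0$, the sequence $(y_n)$ is bounded. Then $T_n^{-1}v_n\wto0$, whereas $T_n^{-1}v_n\wto v_0$. So again there are infinitely many orbits.
\end{proof}

\section{Nonmonotone nonlinearities}\label{SecNon}

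We no longer assume (G3). Let us first check that (G1), (G2) and \eqref{AR} imply the other hypotheses on $g$ in Theorem \ref{Th3}. Only the last inequality in (G5) needs an argument. If $W(x,s)>\eps$, then (G2) gives $W(x,s)\le C_\eps|s|^{p-2}$. Hence $W(x,s)^q\le C_\eps W(x,s)s^2$, and by \eqref{AR} this is at most a multiple of $H(x,s)$.

\begin{proof}[Proof of Theorem \ref{Th3}]
Since $W\ge2G/s^2$, condition \eqref{Winf} holds. So \eqref{dual} and Lemmas \ref{LemComp}, \ref{LemSol} and \ref{LemBound} are available.

{\em Step 1.} Let $(u_n)\subset\cD$ satisfy \eqref{seq}, $\inf_n\|u_n^+\|>0$ and $\|u_n'\|\le\|u_n^+\|$. We claim that \eqref{NSE} has a solution $u\in\cD\setminus\{0\}$ with $\cE(u)\le\limsup\cE(u_n)$.

By Lemma \ref{LemBound}, $(u_n^+)$ is bounded, so $\J'(u_n)\to0$ in $H^{-1}$. By \eqref{seq} and \eqref{dual}, $D(u_n)$ is bounded, and hence so is $I(u_n)$. As $\|u_n^+\|^2=\int g(x,u_n)u_n^+ +o(1)$, inequality \eqref{dual} shows that $|u_n^+|_p\not\to0$. By Lions' lemma we may translate so that the limit $u$ in Lemma \ref{LemComp} has $u^+\neq0$. Then $u\in\cD$ and $Su=g(x,u)$. The claim follows from Lemma \ref{LemSol}(a) and Fatou's lemma.

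{\em Step 2.} We construct such a sequence. For $\lambda>0$ let $\J_\lambda(u):=\J(u)-\frac\lambda2|u'|_2^2$, and equip $H^1$ with the equivalent norm $(\|u\|^2+\lambda|u'|_2^2)^{1/2}$. On a small sphere in $E^+$ we have $\J_\lambda\ge\alpha>0$, with $\alpha$ independent of $\lambda$.

Choose a smooth $\varphi$, supported in the ball from the hypothesis, with $\kappa:=\int\varphi S\varphi>0$. On this ball $G(x,s)\ge Ls^2-C_L$ for every $L$. Let $u=t\varphi+z$ with $t\ge0$ and $z\in E'$. Then $\int uSu\le2t\int uS\varphi-\kappa t^2$. Hence, for a large fixed $L$,
$$\J(u)\le-\frac\kappa2t^2+\frac{t^2}{4L}|S\varphi|_2^2+C_1\le C_1-\frac\kappa4t^2.$$
Also $\J_\lambda(u)\le\frac{t^2}2\|\varphi^+\|^2-\frac\lambda2|u'|_2^2$. So $\J_\lambda\le0$ on the boundary of a large half-ball in $[0,\infty)\varphi^+ +E'$, and $\J_\lambda\le C_1$ inside it.

The functional $\int G(x,\cdot)$ is nonnegative and weakly sequentially lower semicontinuous, and its derivative is weakly sequentially continuous. Under these conditions the linking theorem of Li and Szulkin \cite[Theorem 2.1]{LS} gives a Cerami sequence for $\J_\lambda$ at a level in $[\alpha,C_1]$. We may thus choose $u_n\in H^1$ with
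$$\alpha/2\le\J_{1/n}(u_n)\le C_1+1,\qquad(1+\|u_n\|_{H^1})\|\J_{1/n}'(u_n)\|_{H^{-1}}\le1/n.$$
The lower bound on the level gives $\alpha+\|u_n'\|^2+\frac1n|u_n'|_2^2\le\|u_n^+\|^2$. Therefore $\|\J'(u_n)\|_{H^{-1}}\le n^{-1}+n^{-1/2}\|u_n^+\|$. Testing $\J_{1/n}'(u_n)$ with $u_n$ and with $u_n'$ gives the first two conditions in \eqref{seq}. So Step 1 provides a nontrivial solution.

{\em Step 3.} If $\cN$ contains no solution, we are done. Otherwise take solutions $u_n\in\cN$ along which $\cE$ tends to its infimum over all solutions in $\cN$. They satisfy
$$\|u_n'\|^2+D(u_n)=\|u_n^+\|^2=\int g(x,u_n)u_n^+.$$
By \eqref{dual}, $\|u_n^+\|^2\le\frac12\|u_n^+\|^2+C\|u_n^+\|^{1+2/p'}$. Since $p'<2$, we get $\inf_n\|u_n^+\|>0$. Step 1 applied to $(u_n)$ completes the proof.
\end{proof}

\end{document}
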